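\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Ric}{Ric}
\newcommand{\fr}{\mathfrak}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Homogeneous Einstein metrics on $G_2/T$ by hand]{An elementary classification of homogeneous Einstein metrics on $G_2/T$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arvanitoyeorgos, Chrysikos and Sakane used Gr\"obner bases to prove that the full flag manifold $G_2/T$ has exactly three invariant Einstein metrics, up to isometry and scale. We give a proof that can be checked by hand. Its main ingredient is a sum of squares identity, from which we deduce that an invariant Einstein metric fixed by no reflection of the Weyl group is K\"ahler.
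\end{abstract}

\maketitle

\section*{Introduction}

An Einstein metric is a Riemannian metric $g$ with $\Ric_g=kg$ for some constant $k$. Invariant metrics on a compact homogeneous space depend on finitely many parameters, and for them this condition is a system of algebraic equations. One can often find solutions by imposing additional symmetry. It is much harder to show that no positive solution has been missed.

The full flag manifolds $K/T$, where $T$ is a maximal torus of a compact simple Lie group $K$, illustrate this difficulty. Each of them carries an invariant K\"ahler--Einstein metric (see \cite[Chapter 8]{Be}). For the classical groups, non-K\"ahler solutions appear in \cite{Arv} and \cite{Sak}, and certified numerical lower bounds for their number are given in \cite{BF}.

For $K=G_2$ the classification is due to Arvanitoyeorgos, Chrysikos and Sakane \cite{ACS}. They compute Gr\"obner bases, which lead to polynomials of degrees $14$ and $84$, the latter with coefficients of more than sixty digits. They then find roots numerically and discard the solutions with a negative coordinate. Graev \cite{Gr} found the two non-K\"ahler metrics independently, and studied the number of complex solutions by means of Newton polytopes. As far as we know, every proof that the list is complete has relied on computer algebra. The purpose of this paper is to prove the theorem of \cite{ACS} without it.

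\medskip
\noindent{\sc Theorem A.} {\it Up to isometry and scale, there are exactly three $G_2$-invariant Einstein metrics on $G_2/T$. One of them is the K\"ahler--Einstein metric $(3,1,4,5,6,9)$. The remaining two are not K\"ahler, and their approximate values are listed in Theorem \ref{two}.}
\medskip

As in \cite{ACS} and \cite{Gr}, we treat separately the metrics that are fixed by a reflection of the Weyl group. For these we count the zeros of a function of one variable by looking at its derivative. For the other metrics, the Einstein equation implies that a certain sum of squares equals a linear combination of three quantities which vanish on K\"ahler metrics (Lemma \ref{sos}). Depending on the sign of one of these quantities, either the combination is nonpositive and the metric is K\"ahler, or it is too large to equal the sum of squares. This replaces the polynomial of degree $84$. The numerical work consists of comparisons of short decimals and one table of four lines.

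In Section \ref{s1} we state the standard facts on full flag manifolds that we use. In Section \ref{s2} we write the Einstein equation of $G_2/T$ in suitable variables and prove two inequalities for its solutions. Section \ref{s3} contains the proof of Theorem A.

\section{Full flag manifolds}\label{s1}

\subsection{Invariant metrics and the Ricci tensor}
Let $Q$ be minus the Killing form of $K$, and let $\Delta^+$ be a system of positive roots. The tangent space of $K/T$ at the origin is the sum of the root planes $\fr m_\al$, $\al\in\Delta^+$, which are pairwise inequivalent irreducible $T$-modules. Hence an invariant metric and its Ricci tensor have the form
\[
g=\sum x_\al\,Q|_{\fr m_\al}\quad(x_\al>0),\qquad \Ric_g=\sum r_\al x_\al\,Q|_{\fr m_\al}.
\]
Following \cite{WZ}, put $[\al\be\tau]=\sum Q([e,e'],e'')^2$, where $e,e',e''$ run over orthonormal bases of $\fr m_\al,\fr m_\be,\fr m_\tau$. This number is symmetric in the three roots, and it vanishes unless $\pm\al\pm\be\pm\tau=0$. Since $\dim\fr m_\al=2$, the formula of Park and Sakane \cite[Lemma 1.1]{PS} reads
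\begin{equation}\label{ricci}
r_\al=\frac1{2x_\al}+\frac14\sum_{\{\be,\tau\}}[\al\be\tau]\,\frac{x_\al^2-x_\be^2-x_\tau^2}{x_\al x_\be x_\tau},
\end{equation}
where the sum is over unordered pairs of positive roots.

Suppose that $\al+\be$ is a root, and let $\be-m\al,\dots,\be+n\al$ be the $\al$-string through $\be$. In a Weyl basis we have $[E_\al,E_\be]=N_{\al,\be}E_{\al+\be}$ with $N_{\al,\be}^2=\frac12n(m+1)(\al,\al)$, where the inner product comes from the Killing form \cite[Chapter III, Theorem 5.5]{He}. The vectors $(E_\al-E_{-\al})/\sqrt2$ and $i(E_\al+E_{-\al})/\sqrt2$ are an orthonormal basis of $\fr m_\al$. Each of the four brackets of basis vectors of $\fr m_\al$ and $\fr m_\be$ has a component of squared length $\frac12N_{\al,\be}^2$ in $\fr m_{\al+\be}$. Therefore
\begin{equation}\label{const}
[\al\ \be\ \al+\be]=n(m+1)(\al,\al).
\end{equation}

\subsection{K\"ahler metrics}\label{kahler}
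The invariant complex structures on $K/T$ correspond to the systems of positive roots. The metric $g$ is K\"ahler for such a structure if and only if $x_{\al+\be}=x_\al+x_\be$ whenever $\al$, $\be$ and $\al+\be$ are positive roots \cite[Chapter 8]{Be}. No other complex structure can make $g$ K\"ahler, because a K\"ahler form is harmonic and is therefore fixed by the connected group $K$.

\section{The full flag manifold $G_2/T$}\label{s2}

\subsection{The Ricci components}
Let $\al_1$ be the long and $\al_2$ the short simple root of $G_2$. We number the positive roots as in \cite{ACS}, namely
\[
\al_1,\quad \al_2,\quad \al_1+\al_2,\quad \al_1+2\al_2,\quad \al_1+3\al_2,\quad 2\al_1+3\al_2,
\]
and write $g=(x_1,\dots,x_6)=(C,a,b,c,B,A)$. Thus $a,b,c$ belong to the short roots, and $A,B,C$ to the long roots orthogonal to them. The Weyl group acts on invariant metrics by isometries and realizes all permutations of the pairs $(a,A)$, $(b,B)$, $(c,C)$. We write $R_a,\dots,R_C$ for $16$ times the corresponding Ricci components.

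\begin{prop}\label{R}
We have
\begin{align*}
R_a&=\frac8a+\frac43\cdot\frac{a^2-b^2-c^2}{abc}+\frac{a^2-b^2-C^2}{abC}+\frac{a^2-B^2-c^2}{aBc},\\
R_A&=\frac8A+\frac{A^2-B^2-C^2}{ABC}+\frac{A^2-b^2-c^2}{Abc}.
\end{align*}
The other components are obtained by permuting the pairs.
\end{prop}

\begin{proof}
The triples of roots with $\pm\al\pm\be\pm\tau=0$ are those labelled $abc$, $ABC$, $Abc$, $aBc$ and $abC$. The sum of $(\al,\al)$ over all twelve roots equals the rank, so $(\al,\al)=\frac14$ for long roots and $\frac1{12}$ for short roots. If $\al$ is long, then $(m,n)=(0,1)$ in \eqref{const}, and the structure constant is $\frac14$. For the triple $abc$ we have $(m,n)=(1,2)$, and the constant is $\frac13$. Now apply \eqref{ricci}.
\end{proof}

For $g=(3,1,4,5,6,9)$ all six components equal $\frac43$, and the relations of \S\ref{kahler} hold. So this metric is K\"ahler--Einstein.

\subsection{The Einstein equation}
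After scaling and applying the Weyl group, we assume from now on that
\[
1=a\le b\le c .
\]
We introduce variables $x,y,t>0$ and $\xi,\eta$ by
\[
b=\frac{1-\xi}{2x},\quad c=\frac{1+\xi}{2x},\quad C=\frac{1-\eta}{2y},\quad B=\frac{1+\eta}{2y},\quad A=\frac1t .
\]
Then $0\le\xi\le1-2x$ and $|\eta|<1$. We abbreviate
\[
X=1-\xi^2,\quad Y=1-\eta^2,\quad J=1-\xi\eta,\quad \sigma=\frac xy,\quad h=\sigma Y+\frac X\sigma,\quad u=\frac1b .
\]
The following quantities vanish when $b=a+C$, $c=a+b$ and $B=a+c$, and so measure the failure of the K\"ahler condition:
\begin{gather*}
p=\frac{1-(b-C)^2}{2bC}+\frac{1-(B-c)^2}{2cB},\qquad
q=\frac{1-(c-b)^2}{bc}=\frac{4(x^2-\xi^2)}X,\\
\ep=1-\sigma .
\end{gather*}
Note that $y-x=y\ep$ and $q\le4x^2\le1$. Finally we set
\[
\gamma=2-p,\qquad \omega=h+4xy-\gamma J .
\]
All the computations below rest on the identities
\begin{equation}\label{sums}
\begin{aligned}
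\frac Bc+\frac Cb&=\frac{2\sigma J}X, &\qquad \frac Bc-\frac Cb&=\frac{2\sigma(\eta-\xi)}X,\\
\frac bC+\frac cB&=\frac{2J}{\sigma Y}, & \frac bC-\frac cB&=\frac{2(\eta-\xi)}{\sigma Y},\\
\frac1{bC}+\frac1{cB}&=\frac{8xy(1+\xi\eta)}{XY}, & \frac1{bC}-\frac1{cB}&=\frac{8xy(\xi+\eta)}{XY},
\end{aligned}
\end{equation}
and on $XY=J^2-(\eta-\xi)^2=(1+\xi\eta)^2-(\xi+\eta)^2$.

\begin{lemma}
For every normalized metric we have
\begin{gather}
\gamma XY=Jh-4xy(1+\xi\eta),\label{gam}\\
\sigma pXY=(1+\xi\eta)\big[4x^2-(\eta-\xi)^2\big]-Y\ep\big[2\xi(\eta-\xi)+J\ep\big],\label{p}\\
(1+\xi\eta)\,\omega=p(X+Y)+2\ep(X/\sigma-Y).\label{om}
\end{gather}
Moreover, with $S=\sigma J/X$,
\begin{equation}\label{bounds}
\gamma\ge S+\frac{1-u^2}S\ge2\sqrt{1-u^2},\qquad \omega\le4uy .
\end{equation}
\end{lemma}

\begin{proof}
By definition,
\[
2\gamma=\frac Cb+\frac Bc+\Big(1-\frac1{b^2}\Big)\frac bC+\Big(1-\frac1{c^2}\Big)\frac cB .
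\]
With \eqref{sums} this gives \eqref{gam}. Since $C/b+B/c=2S$, we have $b/C+c/B\ge2/S$, and the bound on $\gamma$ follows.

By \eqref{gam}, $\sigma pXY=4x^2(1+\xi\eta)+2\sigma XY-J(\sigma^2Y+X)$. Expanding in powers of $\ep$ gives \eqref{p}, because $J(X+Y)-2XY=(1+\xi\eta)(\eta-\xi)^2$ and $X-J=\xi(\eta-\xi)$.

Eliminating first $xy$ and then $h$ from the definition of $\omega$ by means of \eqref{gam}, we get
\[
(1+\xi\eta)\,\omega=2h-\gamma(X+Y),\qquad J\omega=8xy-\gamma(\eta-\xi)^2 .
\]
The first relation is \eqref{om}. The second gives $\omega\le8xy/(1-\xi)=4uy$.
\end{proof}

\begin{prop}\label{E}
Suppose that $\Ric_g=\frac{\mu}{16}\,g$, and put $j=\gamma-\mu$. Then
\begin{gather}
\mu=\tfrac43+2p+\tfrac43q,\qquad j=\tfrac23-3p-\tfrac43q,\label{E0}\\
16y-4y^2/t=2J/\sigma-jY,\label{E1}\\
16x-4x^2/t=2J\sigma-jX+\tfrac{16}3x^2,\label{E2}\\
(16y-4t-\omega)\,\eta=\gamma(\eta-\xi),\label{E3}\\
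(\tfrac{16}3+4t-16x+\omega)\,\xi=\gamma(\eta-\xi),\label{E4}\\
4t+16(x+y)=4+6p+\tfrac{16}3q+\omega.\label{E5}
\end{gather}
\end{prop}

\begin{proof}
Equation \eqref{E0} says that $R_a=\mu$. Next, Proposition \ref{R} gives
\begin{align*}
R_B&=\frac8B+\frac{t(B^2-C^2)-A}{BC}+\frac Bc-\frac cB-\frac1{cB},\\
R_c&=\frac8c+\frac{(t+\frac43)(c^2-b^2)-A-\frac43}{bc}+\frac cB-\frac Bc-\frac1{cB},
\end{align*}
and $R_C$, $R_b$ arise by exchanging $(b,B)$ with $(c,C)$. By \eqref{sums},
\begin{align}
\tfrac12(R_B+R_C)&=\gamma+(16y-4y^2/t-2J/\sigma)/Y,\notag\\
\tfrac12(R_b+R_c)&=\gamma+(16x-4x^2/t-\tfrac{16}3x^2-2J\sigma)/X,\notag\\
\tfrac12XY(R_C-R_B)&=X(16y-4t)\eta-(\eta-\xi)h-4xy(\xi+\eta),\notag\\
\tfrac12XY(R_c-R_b)&=Y(\tfrac{16}3+4t-16x)\xi-(\eta-\xi)h+4xy(\xi+\eta).\label{cb}
\end{align}
The first two lines give \eqref{E1} and \eqref{E2}. The last two give \eqref{E3} and \eqref{E4}, since by \eqref{gam}
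\begin{align*}
(\eta-\xi)h+4xy(\xi+\eta)&=X[\gamma(\eta-\xi)+\omega\eta],\\
(\eta-\xi)h-4xy(\xi+\eta)&=Y[\gamma(\eta-\xi)-\omega\xi].
\end{align*}

Finally, consider the equation $R_A+y(BR_B+CR_C)+x(bR_b+cR_c)=3\mu$. We have
\[
R_A=4t+\frac{A^2-(B-C)^2}{ABC}+\frac{A^2-(c-b)^2}{Abc},
\]
and these two fractions cancel all the other terms that contain $A$. The terms $8/B$, $8/C$, $8/b$, $8/c$ contribute $16(x+y)$, and the triple $abc$ contributes $-\frac43q$. By \eqref{sums} and \eqref{gam}, the triples $abC$ and $aBc$ contribute
\[
\frac{(\eta-\xi)^2h+4xy(\xi+\eta)^2-8xy(1+\xi\eta)}{XY}=\gamma J-h-4xy=-\omega .
\]
Together with \eqref{E0} this proves \eqref{E5}.
\end{proof}

\subsection{Two inequalities for Einstein metrics}
In the rest of the paper $g$ is a normalized Einstein metric, unless stated otherwise. Multiplying \eqref{E1} by $\sigma^2$ and subtracting \eqref{E2} eliminates $t$:
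\begin{equation}\label{F}
j(X-\sigma^2Y)+16x\ep=\tfrac{16}3x^2,\qquad X-\sigma^2Y=\eta^2-\xi^2+\ep(1+\sigma)Y .
\end{equation}
If $\xi\eta\ne0$, we put $\rho=\eta/\xi$. Dividing \eqref{E3} by $\eta$ and \eqref{E4} by $\xi$, and adding, we obtain
\begin{equation}\label{rho}
\gamma\Big(\rho-\frac1\rho\Big)=\frac{16}3+16y\ep,\quad\text{that is,}\quad
\gamma(\rho-3)\frac{3\rho+1}{3\rho}=\frac83(p+6y\ep).
\end{equation}

\begin{lemma}\label{order}
Either $\xi=\eta=0$, or $0<\xi<\eta$.
\end{lemma}

\begin{proof}
By \eqref{cb},
\[
\eta\,(h-4xy)=\xi\,\big[h+4xy+Y(\tfrac{16}3+4t-16x)\big].
\]
Since $X\ge(1-\xi)^2\ge4x^2$, we have $h-4xy>0$. Since $x\le\frac12$, we also have
\[
h+4xy\ge\sigma Y+8x^2/\sigma\ge4\sqrt2\,xY>\tfrac{16}3xY\ge(16x-\tfrac{16}3)Y .
\]
So $\xi$ and $\eta$ are both zero or both positive.

Suppose that $0<\rho\le1$. Then \eqref{rho} gives $x-y\ge\frac13$, so $\sigma\ge3$. As $J\ge X$, \eqref{bounds} gives $\gamma\ge3$, that is, $p\le-1$. Now \eqref{E5} and $\omega\le4y$ yield $16x<4-6+\frac{16}3$, which contradicts $x>\frac13$.
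\end{proof}

\begin{lemma}\label{BC}
We have $BC<bc$, that is, $\sigma^2Y<X$.
\end{lemma}

\begin{proof}
Suppose that $BC=s^2bc$ with $s\ge1$. The equation $R_b+R_c=R_B+R_C$ reads
\[
4(b+c)-4(B+C)/s^2=\tfrac43+(A+bB+cC)(1-s^{-2}).
\]
Here $bB+cC\ge2s\,bc$, and $B+C\ge s(b+c)$ because $\eta\ge\xi$. Also $b+c\le bc+1$ and $bc\ge1$. Therefore
\[
4\Big(1-\frac1s\Big)\ge\frac43+2bc\,\frac{(s-1)^2}s\ge\frac43+\frac{2(s-1)^2}s .
\]
This says that $3s^2-10s+9\le0$, which is impossible.
\end{proof}

\section{Proof of Theorem A}\label{s3}

\subsection{The case $b=c$}
By Lemmas \ref{order} and \ref{BC} we have $B=C<b$. Thus $x=1/(2b)$, $y=1/(2B)$ and $y>x$.

\begin{theorem}\label{two}
There are exactly two normalized Einstein metrics with $b=c$. When they are rescaled so that $x_1=x_5=1$, their parameters and Einstein constants are, with errors less than $10^{-4}$,
\[
\begin{array}{llll}
x_2\approx0.2762, & x_3=x_4\approx1.0347, & x_6\approx1.7896, & k\approx0.3560,\\
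x_2\approx0.2173, & x_3=x_4\approx1.0234, & x_6\approx0.7440, & k\approx0.4269.
\end{array}
\]
\end{theorem}

\begin{proof}
{\it Step 1: reduction to two equations.} Put $v=x/y+y/x-2$ and $w=\frac{16}3x^2+8xy$. Then $p=4xy-v$, $q=4x^2$ and $\omega=8xy$, so \eqref{E0} and \eqref{E5} become
\begin{equation}\label{mut}
\begin{gathered}
\mu=\tfrac43+w-2v,\qquad t=1-4(x+y)+w-\tfrac32v,\\
j=\tfrac23+3v-12xy-\tfrac{16}3x^2 .
\end{gathered}
\end{equation}
We regard these formulas as definitions of $\mu$, $t$ and $j$. Equation \eqref{F} and the equation $R_A=\mu$ become
\[
F:=j(b^2-B^2)+8(b-B)-\tfrac43=0,\qquad \Phi:=4t^2-\mu t+4(x^2+y^2)=0 .
\]
Conversely, a solution of $F=\Phi=0$ with $t>0$ gives an Einstein metric. Indeed, it satisfies $R_a=R_A=\mu$ and $R_A+R_b+R_B=3\mu$, while $F=b^2(R_b-\mu)-B^2(R_B-\mu)$.

\smallskip
{\it Step 2: location of the solutions.} From $\Phi=0$ we get
\[
4\sqrt2\,(x+y)\le\mu\le\tfrac43+\tfrac{16}3x^2+8xy .
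\]
As $8x<4\sqrt2$, the inequality between the outer terms remains true when $y$ is replaced by $x$. Hence $10x^2-6\sqrt2\,x+1\ge0$. Since $x\le\frac12$, this gives $x\le\sqrt2/10<\frac17$.

For any $b\ge\frac72$ and $B>0$, \eqref{bounds} gives
\[
j=3\gamma-\tfrac{16}3-\tfrac43u^2\ge\tfrac67\sqrt{45}-\tfrac{16}3-\tfrac{16}{147}>0.3 .
\]
So $F=0$ forces $(b,B)$ to lie in the strip $b\ge\frac72$, $0<b-B<\frac16$. In this strip
\[
x<y<1.05x,\qquad v<\tfrac19xy,\qquad 0.3<j<\tfrac23 .
\]
Finally \eqref{E1} gives $16y>\frac43$, so $B<6$. Hence $x$ lies in $I=[0.08,\frac17]$.

\smallskip
{\it Step 3: the curve $F=0$.} In the strip we have $b^2-B^2<b/3<0.35B$. Differentiating
\[
j=3\Big(\frac bB+\frac Bb\Big)-\frac3{bB}-\frac4{3b^2}-\frac{16}3
\]
gives $0<b\,\partial_bj<0.8$ and $|B\,\partial_Bj|<0.3$, because each of $3(b/B-B/b)$ and $3/(bB)$ is less than $0.3$ and their sum with $8/(3b^2)$ is less than $0.8$. Hence
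\begin{align*}
-\partial_BF&=8+2jB-(b^2-B^2)\,\partial_Bj>9.8,\\
|\partial_bF+\partial_BF|&=\big|2j(b-B)+(b^2-B^2)(\partial_bj+\partial_Bj)\big|<0.6 .
\end{align*}
Since $F<0$ for $B=b$ and $F>0$ for $B=b-\frac16$, the equation $F=0$ defines a smooth function $B(b)$ with $|dB/db-1|<0.07$.

From now on all quantities are functions of $x\in I$, and primes denote $d/dx$. From $y'=(b/B)^2\,dB/db$ we get $0.9<y'<1.2$. Consequently
\[
|v'|=4(b^2-B^2)\,|xy'-y|<0.14,\qquad 25x<w'<28.7x .
\]
By \eqref{mut} it follows that
\[
\tfrac43+13x^2<\mu<1.62,\qquad 0<\mu'<33x,\qquad t'<28.7x-7.39<0 .
\]

\smallskip
{\it Step 4: $\Phi$ has at most two zeros.} The function $Z=8t-\mu$ is decreasing, and
\[
\Phi'=Zt'-\mu't+8(x+yy'),\qquad 15x<8(x+yy')<18.1x .
\]
On the interval where $Z\le0$ we have $t<0.21$, so $\mu't<7x$ and $\Phi'>0$. This interval contains at most one zero.

Now consider a zero of $\Phi$ at which $Z>0$. There we have
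\begin{gather*}
Z^2=\mu^2-64(x^2+y^2)>\tfrac{16}9-100x^2,\\
Z=\tfrac{20}3-32(x+y)+7w-10v<\tfrac{20}3-64x+\tfrac{280}3x^2 .
\end{gather*}
The second line gives $x<0.129$, and then the first gives $Z>\frac13$. Using the two lines once more, we get $x<0.12$ and then $Z>0.58$. Therefore
\[
\Phi'<-0.58\cdot3.9+18.1\cdot0.12<0 .
\]
As $\Phi'$ is negative at every such zero, the interval where $Z>0$ also contains at most one zero.

\smallskip
{\it Step 5: existence and values.} In the following table, $y$ solves $F=0$ to within $10^{-8}$, as one checks from the sign of $F$. The other columns are computed from \eqref{mut}.
\[
\begin{array}{ccccr}
\hline
x & y & t & \mu & 10^6\,\Phi\\
\hline
0.106197 & 0.10868485 & 0.2921525 & 1.484745 & 1.15\\
0.106198 & 0.10868592 & 0.2921472 & 1.484748 & -2.49\\
0.133484 & 0.13811923 & 0.1543619 & 1.573525 & -2.41\\
0.133485 & 0.13812032 & 0.1543572 & 1.573529 & 0.91\\
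\hline
\end{array}
\]
So $\Phi$ has exactly two zeros, and $t>0$ at both. The rescaled metric is $(1,2y,y/x,y/x,1,2y/t)$, with Einstein constant $k=\mu/(32y)$. Since $y$, $t$ and $\mu$ are monotone in $x$, the table gives the stated values.
\end{proof}

\subsection{The case $b<c$}
By Lemma \ref{order} we now have $0<\xi<\eta$, so $\rho>1$. By \eqref{rho}, the number $\rho-3$ has the sign of $p+6y\ep$. We set
\[
E=\frac{2(\rho-1)}{3\rho+1}\,p+\frac{8(3\rho-1)}{3\rho+1}\,y\ep .
\]
Both coefficients are positive, and the first is less than $\frac23$.

\begin{lemma}\label{sos}
We have
\begin{equation}\label{L}
L:=16t-8(x+y)=3E+6p+\tfrac{16}3q-2\omega
\end{equation}
and
\begin{multline}\label{SOS}
\frac4t\big[(t-x)^2+(t-y)^2\big]+\frac{2J\ep^2}\sigma+\frac23(\eta-3\xi)^2\\
=E+\frac43q(1+\xi^2)+\Big(3p+\frac43q\Big)(\xi^2+\eta^2).
\end{multline}
\end{lemma}

\begin{proof}
By the second form of \eqref{rho},
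\[
\gamma\Big(1-\frac1\rho\Big)=\frac23\gamma+\frac{8(p+6y\ep)}{3(3\rho+1)}=\frac43-E+8y\ep .
\]
So \eqref{E3}, and then \eqref{E5}, give
\begin{equation}\label{lin}
8(x+y)-4t=\tfrac43-E+\omega,\qquad 8(x+y)+8t=\tfrac83+6p+\tfrac{16}3q+E .
\end{equation}
These imply \eqref{L}. By the sum of \eqref{E1} and \eqref{E2}, the first term of \eqref{SOS} equals
\[
8(x+y)+8t-2J(\sigma+1/\sigma)+j(2-\xi^2-\eta^2)-\tfrac{16}3x^2 .
\]
Into this we substitute \eqref{lin}, the value of $j$ from \eqref{E0}, $\sigma+1/\sigma=2+\ep^2/\sigma$ and $4x^2=qX+4\xi^2$. The result is the right side of \eqref{SOS} plus
\[
-2J\ep^2/\sigma+4\xi\eta-\tfrac23(\xi^2+\eta^2)-\tfrac{16}3\xi^2=-2J\ep^2/\sigma-\tfrac23(\eta-3\xi)^2 .\qedhere
\]
\end{proof}

\begin{prop}\label{neg}
If $b<c$ and $\ep\le0$, then $g=(3,1,4,5,6,9)$.
\end{prop}

\begin{proof}
Put $\delta=-\ep\ge0$. Then $\sigma\ge1$ and $y\le x$.

\smallskip
{\it Step 1: $3p+\frac43q\le0$.} Suppose not, so that $j<\frac23$. Then \eqref{F} and Lemma \ref{BC} give
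\begin{equation}\label{n1}
\eta^2-\xi^2>8x^2+\delta(2Y+24x).
\end{equation}
It follows that $p>0$. Indeed, if $\rho>3$ this comes from \eqref{rho}. If $\rho\le3$, then \eqref{n1} gives $\xi>x$, so $q<0$ and $3p>-\frac43q>0$.

Since $\xi(\eta-\xi)\le\frac14$, we deduce from \eqref{p} and \eqref{n1} that
\[
0<4x^2-(\eta-\xi)^2+Y\delta<\tfrac12\xi(\eta-\xi)(3-\rho)-12x\delta .
\]
Hence $3-\rho>96x\delta$. On the other hand $\gamma<2$, so \eqref{rho} gives $\rho-1/\rho>\frac83-8y\delta$. This says that $(3-\rho)(1+\frac1{3\rho})<8y\delta$, a contradiction.

\smallskip
{\it Step 2: $q\le0$.} Suppose that $q>0$. Then $p<0$ by Step 1, so $E<0$ and $\rho<3$. Thus $4x^2-(\eta-\xi)^2>qX$, and \eqref{p} gives $(1+\xi\eta)qX<YJ\ep^2$. By Lemma \ref{BC} we get $q(1+\xi^2)<J\ep^2/\sigma$. So the right side of \eqref{SOS} is less than $\frac43J\ep^2/\sigma$, which is impossible.

\smallskip
{\it Step 3.} We now have $q\le0$ and $p\le-\frac49q$, hence $E\le-\frac8{27}q$. The right side of \eqref{SOS} is therefore at most
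\[
q+(3p+\tfrac43q)(\xi^2+\eta^2)\le0 .
\]
So both sides vanish, and we obtain $t=x=y$, $\eta=3\xi$ and $p=q=0$. Then $\xi=x$, and $\omega=0$ by \eqref{om}. Finally \eqref{E5} gives $x=\frac19$, so $(C,b,c,B,A)=(3,4,5,6,9)$.
\end{proof}

\begin{prop}\label{pos}
There is no normalized Einstein metric with $b<c$ and $\ep>0$.
\end{prop}

\begin{proof}
Suppose that $g$ is such a metric. We show that $p$ and $q$ are positive and small, and then that the right side of \eqref{SOS} exceeds the left side.

\smallskip
{\it Step 1: $q>0$.} We first observe that
\begin{equation}\label{aux}
p\le0\quad\Longrightarrow\quad \ep\big[j(1+\sigma)Y+16x\big]\le\tfrac43q\,(X+\eta^2-\xi^2).
\end{equation}
By \eqref{F} and \eqref{E0}, this amounts to $(\frac23-3p)(\rho^2-1)\ge\frac{16}3$. That is clear if $\rho\ge3$. If $\rho<3$, it follows from \eqref{rho}:
\[
(\tfrac23-3p)(\rho^2-1)=(3\gamma-\tfrac{16}3)(\rho^2-1)>16\rho-\tfrac{16}3(\rho^2-1)>\tfrac{16}3 .
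\]

If $p\le0$ and $q\le0$, then $j>0$ and \eqref{aux} is violated. If $p>0$, then $\rho>3$, and \eqref{p} gives $0<4x^2-(\eta-\xi)^2<qX$. So $q>0$ in either case. Thus $\xi<x$, and $\xi\le1-2x$ gives $\xi<\frac13$.

\smallskip
{\it Step 2: $x<0.16$.} Dividing \eqref{E3} by $\eta$, adding \eqref{E5} and using $\omega\le4uy$, we get
\[
48x-8ux+(32-8u)\,y\ep<6+5p+\tfrac{16}3q .
\]
In \eqref{bounds} we have $1/S\ge2-S$ and $S\ge\sigma/(1+\xi)\ge1-\ep-\xi$. Hence
\[
p\le u^2(2-S)\le u^2(1+\xi+\ep).
\]
The terms in $\ep$ can now be dropped, because $5u^2\le5u<15x<(32-8u)y$. Substituting $u=2x/(1-\xi)$, we find that
\[
f(x):=6-48x+\frac{16x^2}{1-\xi}+\frac{20(1+\xi)x^2}{(1-\xi)^2}+\frac{64(x^2-\xi^2)}{3(1-\xi^2)}>0 .
\]
For fixed $\xi\in[0,\frac13]$ the function $f$ is convex. In this range $\frac1{1-\xi}\le1+\frac32\xi$ and $\frac{1+\xi}{(1-\xi)^2}\le1+6\xi$, so
\begin{align*}
f\Big(\frac{1-\xi}2\Big)&=25\xi-9+\frac{16(1-3\xi)}{3(1-\xi)}\le\xi-1<0,\\
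f(0.16)&\le-1.68+0.0256\,(\tfrac{172}3+144\xi)-20\xi^2\\
&<-0.21+3.7\xi-20\xi^2<0 .
\end{align*}
Since $x\le(1-\xi)/2$, we conclude that $x<0.16$.

It follows that $u<\frac8{21}$, so \eqref{bounds} gives $p<0.151$. Also $q<0.103$. Thus $j>0$, and \eqref{F} with Lemma \ref{BC} yields
\[
\ep<x/3,\qquad \sigma>0.946,\qquad y<1.06x<0.17 .
\]
If $\rho>3$, then \eqref{rho} gives
\begin{equation}\label{r3}
\rho-3<\tfrac32(p+6y\ep)<\tfrac13 .
\end{equation}

\smallskip
{\it Step 3: $p>0$.} Suppose that $p\le0$. Then $\rho-3<9y\ep$ and $\rho<\frac{10}3$. By \eqref{p},
\begin{align*}
qX&=4x^2-(\eta-\xi)^2+\xi^2(\rho+1)(\rho-3)\\
&\le\ep\big[2\xi(\eta-\xi)+\ep\big]+39x^2y\ep
\le x\ep\big[\tfrac{14}3x+\tfrac13+39xy\big]<3x\ep .
\end{align*}
But $\eta^2-\xi^2<X$, so \eqref{aux} gives $16x\ep<\frac83qX$. This is a contradiction.

\smallskip
{\it Step 4: estimates for $p$, $\omega$ and $L$.} We now have $\rho>3$. By \eqref{p},
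\[
0<\sigma pXY<(1+\xi\eta)\big[4x^2-(\eta-\xi)^2\big].
\]
In particular $\eta<3x<0.48$, so $X>0.974$, $Y>0.769$ and $1+\xi\eta<1.077$. The bracket is less than $qX$. It is also less than $4x^2(1-4\eta^2)$, because $(\eta-\xi)^2>\frac49\eta^2>16x^2\eta^2$. Since $(1+\xi\eta)(1-4\eta^2)<XY$, we obtain
\[
p<\tfrac32q,\qquad p<4xy .
\]
Next, $0<X/\sigma-Y<\ep/\sigma+\eta^2<y/3+9x^2<1.8y$. So \eqref{om} and the definition of $E$ give
\[
1.6p<\omega<2p+3.6y\ep,\qquad 0.4p+6.4y\ep<E<\tfrac23p+8y\ep .
\]
By \eqref{L} it follows that
\begin{equation}\label{Lb}
0<L<3E+2.8p+\tfrac{16}3q .
\end{equation}
The upper bound is less than
\[
4.8p+24y\ep+\tfrac{16}3q<27.2xy+\tfrac{64}3x^2<4.36y+3.42x<4(x+y).
\]
Hence $16t=L+8(x+y)>3L$, and $t>x$.

\smallskip
{\it Step 5: the contradiction.} Using $\ep<x/3$ and \eqref{r3}, we bound the three terms on the left of \eqref{SOS}:
\begin{gather*}
\frac4t\big[(t-x)^2+(t-y)^2\big]=\frac{L^2}{32t}+\frac{2y^2\ep^2}t<\frac L6+0.12\,y\ep,\\
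\frac{2J\ep^2}\sigma<\frac23\,y\ep,\qquad \frac23\xi^2(\rho-3)^2<0.01\,(p+6y\ep).
\end{gather*}
The right side of \eqref{SOS} is greater than $E+\frac43q$. With \eqref{Lb} we get
\[
\tfrac12E+\tfrac49q<0.48p+y\ep .
\]
However, Step 4 shows that $\frac12E+\frac49q>(0.2+\frac8{27})p+3.2y\ep>0.49p+y\ep$.
\end{proof}

\subsection{Conclusion of the proof}
By Theorem \ref{two} and Propositions \ref{neg} and \ref{pos}, there are exactly three normalized Einstein metrics: the K\"ahler--Einstein metric $(3,1,4,5,6,9)$ and the two metrics of Theorem \ref{two}.

For every system of positive roots of $G_2$, one positive short root is the sum of the other two. By \S\ref{kahler}, a normalized K\"ahler metric therefore satisfies $c=a+b$. So the two metrics with $b=c$ are not K\"ahler.

To distinguish the three metrics we use the standard invariant $k^6\operatorname{vol}(g)$, which does not change under isometries or scaling. It is a fixed multiple of $\mu^6abcABC$. For the K\"ahler--Einstein metric this number is $(\frac43)^6\cdot3240\approx1.820\cdot10^4$. For the other two it is $\mu^6/(16x^2y^2t)$, which by the table is approximately $1.808\cdot10^4$ and $1.720\cdot10^4$. Hence no two of the three metrics are isometric up to scale, and Theorem A is proved.\qed

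\end{document}
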